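\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\bb}{\overline{b}}
\newcommand{\bt}{\overline{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GEN}[1]{\langle #1\rangle}
\newcommand{\Ese}[2]{\mathcal{S}(#1\mid #2)}
\newcommand{\Te}[2]{\mathcal{T}(#1\mid #2)}

\title[Two-generated $p$-groups with cyclic derived subgroup]{A short proof of the classification of the finite two-generated $p$-groups with cyclic derived subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

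\begin{abstract}
Broche, Garc\'{\i}a-Lucas and del R\'{\i}o showed that a finite non-abelian two-generated $p$-group with cyclic derived subgroup is determined by a list of twelve integers, and they found the lists that occur. We give a short self-contained proof of their theorem for all primes. Changing one generator at a time reduces the problem to finding the least element of a product of two cosets in $\Z/p^m\Z$, or of an orbit in a set with four elements.
\end{abstract}

\maketitle

\section{Introduction}

Few infinite families of finite $p$-groups have been listed up to isomorphism, and the proofs tend to be long. This paper concerns one such family, the class $\C$ of finite non-abelian two-generated groups of prime-power order whose derived subgroup is cyclic. Miech \cite{Miech} and Song \cite{Song} treated odd primes, and Ahmad, Magidin and Morse \cite{AMM} treated nilpotency class $2$. Broche, Garc\'{\i}a-Lucas and del R\'{\i}o \cite{BGR} classified the whole of $\C$, correcting Miech's list in the process. Their work is closely tied to the Modular Isomorphism Problem: the first counterexamples \cite{GMR} lie in $\C$, and the classification underlies the positive results of \cite{GRS} for odd $p$.

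The proof in \cite{BGR} is the only one we know that covers all of $\C$. It computes the effect of replacing both generators at once, which leads to implicit congruences with several correction terms. It then optimizes the orders of the generators and two further parameters in separate case analyses. Our purpose is to prove the same theorem more simply, and the gain has two main sources. First, we replace one generator at a time. The new parameters are then given explicitly, and only one correction constant survives in each case. Second, we find the last four invariants together, as the least element of a product of two cosets or of an orbit in a set with four elements. In addition, two cyclic extensions replace the verification of a $2$-cocycle, and one binomial estimate replaces the inductions in the appendix of \cite{BGR}.

The invariants and the statement are those of \cite{BGR}, and so is the plan, which goes back to Miech, of first normalizing the action on the derived subgroup. Our Lemmas~\ref{Action} and \ref{Solve} are condensed forms of results in \cite[Section~2]{BGR}. Factoring a change of generators into elementary steps is the classical idea behind Nielsen transformations. No result of \cite{BGR} is assumed below.

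\medskip
We need some notation to state the theorem. For $G\in\C$ write
$$|G'|=p^m,\qquad G/G'\cong C_{p^{n_1}}\times C_{p^{n_2}}\quad(n_1\ge n_2\ge1),\qquad d=n_1-n_2 .$$
A \emph{basis} is a pair $b=(b_1,b_2)$ of elements of $G$ with $G/G'=\GEN{b_1G'}\times\GEN{b_2G'}$ and $|b_iG'|=p^{n_i}$. For $g\in G$ put $\sigma(g)=-1$ if $a^g=a^{-1}\neq a$ for some $a\in G'$, and $\sigma(g)=1$ otherwise. Put $o(g)=0$ if $g$ inverts every element of $G'$, and $o(g)=\log_p|gC_G(G')|$ otherwise. Let $(\sigma_1,\sigma_2,o_1,o_2)$ be the lexicographically least value of $(\sigma(b_1),\sigma(b_2),o(b_1),o(b_2))$ over all bases, and set
\begin{equation}\label{Erres}
r_1=\sigma_1(1+p^{m-o_1}),\qquad
r_2=\begin{cases}\sigma_2(1+p^{m-o_2}),&\text{if }o_1o_2=0;\\ \sigma_2(1+p^{m-o_1})^{p^{o_1-o_2}},&\text{otherwise.}\end{cases}
\end{equation}
Let $\B_r$ be the set of bases with $a^{b_i}=a^{r_i}$ for all $a\in G'$ and $i=1,2$. It is not empty, by Lemma~\ref{Action}. Each $b\in\B_r$ determines a pair $t(b)=(t_1,t_2)$ of residues modulo $p^m$ through $b_i^{p^{n_i}}=[b_2,b_1]^{t_i}$, and there is a unique way of writing
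\begin{equation}\label{Tes}
t_i=u_ip^{m-o_i'}\qquad\text{with}\qquad 0\le o_i'\le m,\quad 1\le u_i\le p^{o_i'},\quad p\nmid u_i .
\end{equation}
Thus $|b_i|=p^{n_i+o_i'}$. Choose $b\in\B_r$ so that $(o_1',o_2')$ is lexicographically greatest and, subject to this, $(u_2,u_1)$ is lexicographically least. Then
$$\inv(G)=(p,m,n_1,n_2,\sigma_1,\sigma_2,o_1,o_2,o_1',o_2',u_1,u_2).$$
In the other direction, a list $I$ of this shape defines $r_i$ by \eqref{Erres}, $t_i=u_ip^{m-o_i'}$, and a group
\begin{equation}\label{Pres}
\G_I=\GEN{b_1,b_2\mid a^{p^m}=1,\ a^{b_i}=a^{r_i},\ b_i^{p^{n_i}}=a^{t_i}\ (i=1,2)},\qquad\text{where }a=[b_2,b_1].
\end{equation}

\begin{theorem*}[Broche, Garc\'{\i}a-Lucas and del R\'{\i}o]
The assignments $G\mapsto\inv(G)$ and $I\mapsto\G_I$ induce mutually inverse bijections between the isomorphism classes in $\C$ and the lists of integers $(p,m,n_1,n_2,\sigma_1,\sigma_2,o_1,o_2,o_1',o_2',u_1,u_2)$ with the following properties, where $d=n_1-n_2$ and $i=1,2$.
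\begin{enumerate}
\item $p$ is prime and $n_1\ge n_2\ge1$.
\item $\sigma_i=\pm1$, $0\le o_i<\min(m,n_i)$ and $p\nmid u_i$.
\item $o_i\le m-2$ whenever $p=2$ and $m\ge2$.
\item $0\le o_i'\le m-o_i$ and $o_1'\le m-o_2$.
\item One of these holds:
 \begin{enumerate}
 \item $o_1=0$;
 \item $0<o_1=o_2$ and $\sigma_2=-1$;
 \item $o_2=0<o_1$ and $d>0$;
 \item $0<o_2<o_1<o_2+d$.
 \end{enumerate}
\item When $\sigma_1=1$, put $a_1=\min(o_1',\,o_2,\,o_2+d+o_1'-o_2')$ and
$$a_2=\begin{cases}0,&\text{if }o_1=0;\\ \min(o_1,\,o_2',\,o_2'-o_1'+\max(0,o_1-d)),&\text{if }o_2=0<o_1;\\ \min(o_1-o_2,\,o_2'-o_1'),&\text{otherwise.}\end{cases}$$
Then all of these hold:
 \begin{enumerate}
 \item $\sigma_2=1$ and $o_2+o_1'\le m\le n_1$.
 \item Either $o_1+o_2'\le m\le n_2$, or $2m-o_1-o_2'=n_2<m$ and $u_2\equiv1\bmod p^{m-n_2}$.
 \item If $o_1=0$, then either
  \begin{enumerate}
  \item $o_1'\le o_2'\le o_1'+o_2+d$ and $\max(p-2,o_2',n_1-m)>0$, or
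  \item $p=2$, $m=n_1$ and $(o_1',o_2')=(1,0)$.
  \end{enumerate}
 \item If $o_2=0<o_1$, then $o_1'+\min(0,d-o_1)\le o_2'\le o_1'+d$ and $\max(p-2,o_1',n_1-m)>0$.
 \item If $0<o_2<o_1$, then $o_1'\le o_2'\le o_1'+d$.
 \item $1\le u_1\le p^{a_1}$.
 \item Either
  \begin{enumerate}
  \item $1\le u_2\le p^{a_2}$, or
  \item $o_1o_2\ne0$, $d+o_1'-o_2'=0<a_1$, $p^{a_2}<u_2\le2p^{a_2}$ and $u_1\equiv1\bmod p$.
  \end{enumerate}
 \end{enumerate}
\item When $\sigma_1=-1$, all of these hold:
 \begin{enumerate}
 \item $p=2$, $m\ge2$, $o_1'\le1$ and $u_1=1$.
 \item If $\sigma_2=1$, then $d>0$ and:
  \begin{enumerate}
  \item if $m\le n_2$, then $o_2'\le1$, $u_2=1$, and either $o_1'\le o_2'$ or $o_2=0<d<o_1$;
  \item if $m>n_2$, then $o_2'=m+1-n_2$, $u_2(1+2^{m-o_1-1})\equiv-1\bmod2^{m-n_2}$ and $1\le u_2\le2^{m-n_2+1}$; moreover $o_1'=1$ or $n_1\ne o_1+1$; and one of these holds:
   \begin{itemize}
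   \item $o_1'=0$, and $o_1=0$ or $n_2\ne o_2+1$;
   \item $o_1'=1$, $o_2=0$ and $d<o_1$;
   \item $u_2\le2^{m-n_2}$.
   \end{itemize}
  \end{enumerate}
 \item If $\sigma_2=-1$, then $o_2'\le1$, $u_2=1$ and:
  \begin{enumerate}
  \item if $o_1\le o_2$ and $d>0$, then $o_1'\le o_2'$;
  \item if $o_1=o_2$ and $d=0$, then $o_1'\ge o_2'$;
  \item if $o_2=0<o_1$ and $(n_1,n_2)=(o_1+1,1)$, then $o_1'=1$ or $o_2'=1$;
  \item if $o_2=0<o_1$ and $(n_1,n_2)\ne(o_1+1,1)$, then $o_1'+\min(0,d-o_1)\le o_2'$;
  \item if $o_1o_2\ne0$ and $o_1\ne o_2$, then $o_1'\le o_2'$.
  \end{enumerate}
 \end{enumerate}
\end{enumerate}
\end{theorem*}

Labels such as (5) or (6c) will always refer to this statement. Section~\ref{SecAction} normalizes the action and finds the pairs $t$ that occur. Section~\ref{SecMoves} shows that three elementary moves connect all the pairs belonging to one group. Sections~\ref{SecPlus} and \ref{SecMinus} identify the best pair of each group, for $\sigma_1=1$ and $\sigma_1=-1$ respectively, and Section~\ref{SecProof} assembles the proof. The one arithmetic lemma we need is in the appendix.

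\section{Fixing the action and constraints on the parameters}\label{SecAction}

Put $R=\Z/p^m\Z$ and $N_i=p^{n_i}$. We write $v$ for the $p$-adic valuation, with $v(0)=\infty$ in $\Z$ and $v(0)=m$ in $R$. Our conventions are $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. Exponents of group elements matter only modulo a large power of $p$, so we take them non-negative and may prescribe them by congruences. As in \cite{BGR}, let
$$\Ese{r}{n}=\sum_{0\le i<n}r^i\qquad\text{and}\qquad\Te{r,s}{n}=\sum_{0\le i<j<n}r^is^j .$$

Let $G\in\C$. Define $r(g)\in R^\times$ by $c^g=c^{r(g)}$ for all $c\in G'$. For $g,h\in G$ and $c\in G'$, induction on the exponents gives
\begin{equation}\label{Powers}
\begin{gathered}
[h^y,g^x]=[h,g]^{\Ese{r(g)}{x}\Ese{r(h)}{y}},\qquad (gc)^n=g^nc^{\Ese{r(g)}{n}},\\
(gh)^n=g^nh^n[h,g]^{\Te{r(g),r(h)}{n}} .
\end{gathered}
\end{equation}
A basis $b$ generates $G$, and $a=[b_2,b_1]$ generates $G'$. A pair $\bb$ with $\bb_i\in b_1^{x_i}b_2^{y_i}G'$ is a basis if and only if
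\begin{equation}\label{Bases}
p^d\mid x_2\qquad\text{and}\qquad p\nmid x_1y_2-x_2y_1 .
\end{equation}

Let $U$ be the group of units of $R$ congruent to $1$ modulo $4$ if $p=2$ and $m\ge2$, and modulo $p$ otherwise. It is cyclic, of order $2^{m-2}$ or $p^{m-1}$ respectively. Since $G$ is a $p$-group, $r(g)=\sigma(g)\rho(g)$ with $\rho(g)\in U$. The maps $\sigma$ and $\rho$ are homomorphisms, $\rho(g)$ has order $p^{o(g)}$, and $\sigma$ is trivial unless $p=2$ and $m\ge2$.

We call $(p,m,n_1,n_2,\sigma_1,\sigma_2,o_1,o_2)$ a \emph{type} if (1), (3) and (5) hold, $0\le o_i<m$, and either $\sigma_1=\sigma_2=1$, or
$$p=2,\quad m\ge2,\quad\text{and}\quad(\sigma_1,\sigma_2)=\begin{cases}(-1,-1),&\text{or}\\(-1,1)&\text{with }d>0.\end{cases}$$

\begin{lemma}\label{Action}
A basis $b$ minimizes $(\sigma(b_1),\sigma(b_2),o(b_1),o(b_2))$ if and only if this list, preceded by $p,m,n_1,n_2$, is a type. Moreover, $\B_r\ne\emptyset$.
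\end{lemma}

\begin{proof}
In this proof $\sigma_i=\sigma(b_i)$ and $o_i=o(b_i)$. Suppose that $b$ is minimal. The bounds on $o_i$ come from the order of $U$. The signs are not $(1,-1)$, or $(b_1b_2,b_2)$ would give a smaller list. If $d=0$ they are not $(-1,1)$, or $(b_1,b_1b_2)$ would give a smaller one.

If $0<o_1\le o_2$, choose $y$ with $\rho(b_1b_2^y)=1$. The basis $(b_1b_2^y,b_2)$ is smaller unless $\sigma_2=-1$ and $y$ is odd, and in that case (5b) holds. If $o_1>o_2$, then $d>0$, for otherwise $(b_2,b_1)$ is smaller. If also $o_2>0$, choose $x$ with $v(x)=o_1-o_2$ and $\rho(b_1^xb_2)=1$. The pair $(b_1,b_1^xb_2)$ gives a smaller list, so it is not a basis, and $o_1-o_2<d$. Thus (5) holds.

Conversely, suppose that $b$ gives a type, and let $\bb$ be any basis, written as in \eqref{Bases}. If $\sigma_1=1$, then $\sigma$ is trivial. If the signs are $(-1,1)$, then $x_2$ is even and $\sigma(\bb_2)=1$. So the signs of $b$ are minimal, and we may assume that $\bb$ has the same ones. Under (5a), if $o(\bb_1)=0$ then $\rho(\bb_2)$ generates $\rho(G)$, so $o(\bb_2)=o_2$. Under (5b), $x_i+y_i$ is odd and both $\rho(b_1)$ and $\rho(b_2)$ generate the cyclic $2$-group $\rho(G)$, so $o(\bb_i)=o_i$. Under (5c) or (5d) we have $p\nmid x_1y_2$, so $o(\bb_1)=o_1$. Under (5d), moreover, $\rho(b_1)^{x_2}$ has order less than $p^{o_2}$, so $o(\bb_2)=o_2$. Hence $b$ is minimal.

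Finally, for minimal $b$ the elements $\sigma_ir_i$ and $\rho(b_i)$ of $U$ have the same order. So $r_i=r(b_i)^{k_i}$ with $p\nmid k_i$, and $(b_1^{k_1},b_2^{k_2})\in\B_r$.
\end{proof}

So the first eight entries of $\inv(G)$ form a type, \emph{the type of $G$}. From now on we fix a type. We use the integers $r_i$ in \eqref{Erres}, except that for $p^m=2$ we take the representatives $r_1=r_2=1$. Thus $r_i\equiv\sigma_i\bmod4$ when $p=2$.

For $t=(t_1,t_2)\in R^2$ let $\G(t)$ be the group presented in \eqref{Pres}. We call $t$ \emph{admissible} if the following equations hold in $R$:
\begin{equation}\label{Adm}
t_ir_i=t_i\quad(i=1,2),\qquad\Ese{r_1}{N_1}=t_1(1-r_2),\qquad\Ese{r_2}{N_2}=t_2(r_1-1).
\end{equation}

\begin{lemma}\label{Exist}
If $G\in\C$ has the fixed type and $b\in\B_r$, then $t(b)$ is admissible and $G\cong\G(t(b))$. If $t$ is admissible, then $\G(t)$ is a group in $\C$ of the fixed type, and its generators form a basis $b\in\B_r$ with $t(b)=t$.
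\end{lemma}

\begin{proof}
Taking the commutator of both sides of $b_i^{N_i}=a^{t_i}$ with $b_1$ and with $b_2$ gives \eqref{Adm}. The presentation shows that $|\G(t)|\le p^mN_1N_2$, and the first statement follows.

For the second we use the cyclic extension theorem \cite[Theorem~15.3.1]{Hall}: if an automorphism $\varphi$ of a group $H$ fixes $h\in H$ and $\varphi^N$ is conjugation by $h$, then $H$ is a normal subgroup of index $N$ in a group $\GEN{H,g}$ in which $g$ induces $\varphi$ and $g^N=h$.

By \eqref{Adm}, $r_i^{N_i}-1=(r_i-1)\Ese{r_i}{N_i}=0$ in $R$. So there is a group $H=\GEN{a,b_2}$ of order $p^mN_2$ defined by $a^{p^m}=1$, $a^{b_2}=a^{r_2}$ and $b_2^{N_2}=a^{t_2}$. Since
$$(b_2a)^{N_2}=a^{t_2+\Ese{r_2}{N_2}}=a^{r_1t_2},$$
the rules $a\mapsto a^{r_1}$ and $b_2\mapsto b_2a$ define an automorphism $\varphi$ of $H$. It fixes $a^{t_1}$. Its power $\varphi^{N_1}$ fixes $a$ and sends $b_2$ to $b_2a^{\Ese{r_1}{N_1}}=b_2a^{t_1(1-r_2)}$, so it is conjugation by $a^{t_1}$. The resulting extension $\GEN{H,b_1}$ has order $p^mN_1N_2$ and satisfies \eqref{Pres}, so it is $\G(t)$. Its derived subgroup is $\GEN{a}$, and $(b_1,b_2)$ is a basis. By Lemma~\ref{Action} it has the fixed type.
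\end{proof}

We write every $t\in R^2$ as in \eqref{Tes}, and put $v_i=v(t_i)=m-o_i'$.

\begin{lemma}\label{Solve}
A pair $t$ is admissible if and only if $o_1<n_1$, $o_2<n_2$, condition \textup{(4)} holds, and:
\begin{itemize}
\item if $\sigma_1=1$, then \textup{(6a)} and \textup{(6b)} hold;
\item if $\sigma_1=-1$, then $o_1'\le1$, and also $o_2'\le1$ provided $\sigma_2=-1$ or $m\le n_2$;
\item if $(\sigma_1,\sigma_2)=(-1,1)$ and $m>n_2$, then $o_2'=m+1-n_2$ and $u_2(1+2^{m-o_1-1})\equiv-1\bmod2^{m-n_2}$.
\end{itemize}
An admissible pair satisfies $t_1r_2=t_1$, and it satisfies $t_2(r_1-1)=N_2$ if $\sigma_2=1$.
\end{lemma}

\begin{proof}
In $R$ we have $v(r_i-\sigma_i)=m-o_i$. By Lemma~\ref{Arith}, the integer $\Ese{r_i}{N_i}$ has valuation $n_i$ if $\sigma_i=1$, and $m-1+n_i-o_i$ if $\sigma_i=-1$. By the same lemma, it equals $N_i$ in $R$ if $\sigma_i=1$ and $o_i<n_i$. Note also that for $\sigma_i=1$ the equation $t_ir_i=t_i$ says $v_i\ge o_i$.

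Let $\sigma_1=1$ and let $t$ be admissible. If $n_1<m$, then also $n_2<m$, and the last two equations in \eqref{Adm} give $v_1<o_2\le v_2<o_1\le v_1$, which is absurd. So $m\le n_1$, and the equation for $\Ese{r_1}{N_1}$ says $v_1\ge o_2$. If $m\le n_2$, the equation for $\Ese{r_2}{N_2}$ says $v_2\ge o_1$. If $n_2<m$, it forces $n_2=v_2+m-o_1>o_2$ and then reads $N_2=u_2N_2$. These are the stated conditions, and they imply \eqref{Adm} in turn.

If $\sigma_i=-1$, then $v(r_i-1)=1$, so $t_ir_i=t_i$ says $o_i'\le1$. The equation for $\Ese{r_i}{N_i}$ then says that this sum is $0$ in $R$, that is, $o_i<n_i$.

It remains to consider $t_2$ when the signs are $(-1,1)$. The last equation in \eqref{Adm} says $v_2\ge m-1$ if $m\le n_2$. If $m>n_2$, it forces $o_2\le v_2=n_2-1$ and then reads $N_2=-u_2N_2(1+2^{m-o_1-1})$. The remaining inequalities in (4) follow from (3). The last assertion of the lemma has been seen along the way.
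\end{proof}

The \emph{class} of an admissible pair $t$ is the set of all $t(b)$ with $b$ in the set $\B_r$ of $\G(t)$. By Lemma~\ref{Exist}, two admissible pairs lie in the same class exactly when they define isomorphic groups. Order the pairs lexicographically by $(v_1,v_2,u_2,u_1)$, and call $t$ \emph{reduced} if it is the least element of its class. By definition, $\inv(G)$ consists of the type of $G$ and the numbers $o_i',u_i$ of its reduced pair. Our task is therefore to find the reduced pairs.

\section{Changing one generator at a time}\label{SecMoves}

For exponents $x,y$ put
$$\beta_i=\Ese{r_1}{x}\,\Ese{r_2}{y}\,\Te{r_1^x,r_2^y}{N_i}\qquad(i=1,2).$$

\begin{lemma}\label{Moves}
The class of an admissible pair consists of the pairs obtained from it by finite sequences of the following moves.
\begin{itemize}
\item[(M1)] For $p\nmid x$ and $r_1^{x-1}r_2^y=1$ in $R$,
$$(t_1,t_2)\longmapsto\bigl(t_1+x^{-1}(yp^dt_2+\beta_1),\ \Ese{r_1}{x}^{-1}t_2\bigr).$$
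\item[(M2)] For $p\nmid y$, $p^d\mid x$ and $r_1^xr_2^{y-1}=1$ in $R$,
$$(t_1,t_2)\longmapsto\bigl(y^{-1}t_1,\ t_2+y^{-1}(xp^{-d}t_1+\beta_2)\bigr).$$
\item[(M3)] Only when $\sigma_2=-1$, $d=0$ and $o_1=o_2$, the exchange $(t_1,t_2)\mapsto(t_2,t_1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $b,\bb\in\B_r$, with pairs $t,\bt$ and commutators $a,\overline a$. We first compute $\bt$ when $\bb$ differs from $b$ in one entry.

Multiplying an entry by an element of $G'$ does not change $t$, as was also observed in \cite[Lemma~3.2]{BGR}. Indeed, for $\bb=(b_1a^z,b_2)$ we have $\overline a=a^{1+z(1-r_2)}$, and for $\bb=(b_1,b_2a^z)$ we have $\overline a=a^{1+z(r_1-1)}$. In both cases \eqref{Powers} and \eqref{Adm} give $\bb_i^{N_i}=\overline a^{\,t_i}$ for $i=1,2$.

The pair $\bb=(b_1^xb_2^y,b_2)$ lies in $\B_r$ exactly under the conditions in (M1). Here $\overline a=a^\alpha$ with $\alpha=\Ese{r_1}{x}r_2^y$, and \eqref{Powers} gives
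$$\alpha\bt_1=xt_1+yp^dt_2+\beta_1,\qquad\alpha\bt_2=t_2 .$$
As $\bt$ is admissible, $\bt_1r_1=\bt_1r_2=\bt_1$ and $\bt_2r_2=\bt_2$. Hence the left-hand sides are $x\bt_1$ and $\Ese{r_1}{x}\bt_2$, and we obtain (M1).

Likewise $\bb=(b_1,b_1^xb_2^y)$ lies in $\B_r$ exactly under the conditions in (M2). Now $\overline a=a^{\Ese{r_2}{y}}$ and $\Ese{r_2}{y}\bt_i=y\bt_i$. So $y\bt_1=t_1$ and $y\bt_2=xp^{-d}t_1+yt_2+\beta_2$, which is (M2).

Under the conditions in (M3) we have $r_1=r_2$ and $2t_i=0$. So $(b_2,b_1)$ lies in $\B_r$, and its pair is $(-t_2,-t_1)=(t_2,t_1)$.

It remains to connect two arbitrary elements $b,\bb$ of $\B_r$, written as in \eqref{Bases}. If $p\nmid x_1$, we pass through $(\bb_1,b_2)\in\B_r$. If $p\mid x_1$, then $p\nmid x_2y_1$, so $d=0$. Also $r_2^{y_1}=r_1^{1-x_1}$ in $R$, so $o_1=o_2$. By (5), either (M3) is available or $r_1=r_2=1$ in $R$. In the latter case the steps
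$$(b_1,b_2)\to(b_1b_2,b_2)\to(b_1b_2,b_1)\to(b_2,b_1)$$
stay in $\B_r$ and change one entry each. Either way we can exchange $b_1$ and $b_2$, and then we are in the case $p\nmid x_1$.
\end{proof}

\section{Description of the reduced pairs when $\sigma_1=1$}\label{SecPlus}

Here $\sigma_1=\sigma_2=1$ and $t$ is admissible, so $m\le n_1$. Let $\eta$ be the class of $\binom{N_1}{2}$ in $R$. Thus $\eta=2^{m-1}$ if $p=2$ and $m=n_1$, and $\eta=0$ otherwise. By Lemma~\ref{Arith}, $\beta_i$ is a multiple of $xy\binom{N_i}{2}$, with the same valuation if $p=2$. Therefore
\begin{equation}\label{Beta}
\beta_1=y\eta\ \text{ in (M1)},\qquad\beta_2=xp^{-d}\eta\ \text{ in (M2)}.
\end{equation}
We also note that
\begin{equation}\label{Border}
\text{if $m=n_1$ and $d>0$, then $v_2+d=o_1$ and $o_2=0<o_1$.}
\end{equation}
Indeed, the equality is part of (6b). It gives $o_1-o_2\ge o_1-v_2=d$, which leaves only (5c).

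\begin{proposition}\label{Plus}
If $\sigma_1=1$, an admissible pair is reduced if and only if it satisfies \textup{(6c)--(6g)}.
\end{proposition}

\begin{proof}
\textbf{Case 1: $o_1o_2=0$.} Put $c=\max(0,o_1-d)$. One of the $r_i$ is $1$ in $R$. So (M1) requires $p^{o_1}\mid x-1$ and $p^{o_2}\mid y$, while (M2) requires $p^c\mid xp^{-d}$ and $p^{o_2}\mid y-1$. By \eqref{Beta} and Lemma~\ref{Arith}(b), the following operations are moves, and every move is a composite of them:
\begin{equation}\label{Ops}
\begin{aligned}
t_1&\mapsto wt_1\quad(w\equiv1\bmod p^{o_2}),&\qquad t_1&\mapsto t_1+jp^{o_2}(p^dt_2+\eta),\\
t_2&\mapsto wt_2\quad(w\equiv1\bmod p^{o_1}),&\qquad t_2&\mapsto t_2+jp^{c}(t_1+\eta).
\end{aligned}
\end{equation}
Here $w$ is a unit, $j\in R$ is arbitrary, and the other coordinate is left alone.

Suppose first that $\eta\ne0$ and $\min(v_1,v_2+d)\ge m-1$. By \eqref{Border} and (3), $d=0$. Hence $o_1=0$ and $t_1,t_2\in\{0,\eta\}$. The only non-trivial operations replace $t_2$, or also $t_1$ if $o_2=0$, by $t_1+t_2+\eta$. In terms of $(o_1',o_2')$, the classes for $o_2>0$ are
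$$\{(1,1)\},\qquad\{(1,0)\},\qquad\{(0,1),(0,0)\},$$
and for $o_2=0$ the last two merge. So the reduced pairs are $(1,1)$, $(1,0)$ and, if $o_2>0$, also $(0,1)$. This is (6c). These pairs satisfy (6f) and (6g), because $u_i=1$ and $a_i\ge0$.

In all other situations $\eta\in pt_1R+p^{d+1}t_2R$. Consider the ideals
$$J_1=p^{o_2}t_1R+p^{o_2+d}t_2R,\qquad J_2=p^{o_1}t_2R+p^ct_1R .$$
Then $p^{o_2}\eta\in pJ_1$, and $p^c\eta\in pJ_2$ because $c+d\ge o_1$. The ideals of $R$ form a chain. So $J_1$ is generated by $p^{o_2}t_1$ or by $p^{o_2}(p^dt_2+\eta)$, and $J_2$ is generated by $p^{o_1}t_2$ or by $p^c(t_1+\eta)$. Hence one operation in \eqref{Ops} replaces $t_i$ by any prescribed element of $t_i+J_i$ of valuation at most $v_i$.

Order the elements $up^k$ of $R$, written as in \eqref{Tes}, lexicographically by $(k,u)$. We have just seen that if $t$ is reduced, then each $t_i$ is the least element of $t_i+J_i$. Conversely, suppose that each $t_i$ is least in its coset. Then $J_i\subseteq t_iR$, so the set $(t_1+J_1)\times(t_2+J_2)$ lies in $t_1R\times t_2R$ and is therefore closed under \eqref{Ops}. Its least element is $t$, so $t$ is reduced.

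Now $J_1=p^{v_1+a_1}R$ and $J_2=p^{v_2+a_2^*}R$, where $a_2^*=\min(o_1,o_2',o_2'-o_1'+c)$, and both exponents are at most $m$. Thus $t$ is reduced if and only if
$$a_1\ge0,\qquad a_2^*\ge0,\qquad u_1\le p^{a_1},\qquad u_2\le p^{a_2^*}.$$
The first two conditions say $o_1'-c\le o_2'\le o_1'+o_2+d$, which is the chain of inequalities in (6c)(i) or (6d). They imply $a_2^*=a_2$, so the last two are (6f) and (6g).

The other clauses of (6c) and (6d) make no difference here. If $\eta=0$, the maxima are positive and (6c)(ii) fails. If $\eta\ne0$ and $d=0$, then $o_1=0$ and $\max(o_1',o_2')\ge2$, so (6c)(ii) fails and the chain gives $o_2'>0$. If $\eta\ne0$ and $d>0$, then $o_2=0<o_1$ by \eqref{Border}, and the chain gives $o_1'\ge o_2'-d=m-o_1>0$.

\medskip
\textbf{Case 2: $0<o_2<o_1$.} Put $e=o_1-o_2$, so that $0<e<d$ and $r_2=r_1^{p^e}$. By \eqref{Border}, $m<n_1$ and $\eta=0$. We use the coordinates $(\theta,t_2)$, where
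$$\theta=t_1-p^{d-e}t_2 .$$
We claim that the increments of $(\theta,t_2)$ produced by the moves form exactly the sets
\begin{equation}\label{Incr}
p^{d+o_2}t_2R\times p^et_2R\ \text{ for (M1)},\qquad p^{o_2}t_1R\times t_1R\ \text{ for (M2)}.
\end{equation}

The condition in (M1) is $x+p^ey-1=jp^{o_1}$ for some $j$. We may choose $x\equiv1\bmod p^e$ and $j$ freely. By Lemma~\ref{Arith}(b), $\Ese{r_1}{x}^{-1}$ runs through $1+p^eR$, and $\Ese{r_1}{x}-x$ is a multiple of $(r_1-1)p^{e-1}$. Since $t_2(r_1-1)=N_2$, the product $p^{d-e}t_2(\Ese{r_1}{x}-x)$ is a multiple of $p^{n_1-1}$, hence $0$. So the increment of $\theta$ is
$$x^{-1}yp^dt_2-(x^{-1}-1)p^{d-e}t_2=x^{-1}jp^{d+o_2}t_2 .$$
In (M2) put $\mu=y^{-1}xp^{-d}$ and $\nu=y^{-1}-1-p^{d-e}\mu$. The increment is $(\nu t_1,\mu t_1)$, and the condition is $\nu\in p^{o_2}R$. All such $\mu,\nu$ occur, since $1+\nu+p^{d-e}\mu$ is a unit. This proves \eqref{Incr}.

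The increment $(0,p^et_2)$ turns $t_1$ into $t_1+p^dt_2$. The increment $(0,t_1)$ turns $t$ into $((1+p^{d-e})t_1,\,t_1+t_2)$. So a reduced pair has $v_2\le v_1\le v_2+d$, which is (6e). Assume this from now on, and put $f=v_1-v_2=o_2'-o_1'$. Then $a_1=\min(o_1',o_2)$ and $a_2=\min(e,f)$. Set
$$J_1=p^{o_2}t_1R=p^{v_1+a_1}R,\qquad J_2=t_1R+p^et_2R=p^{v_2+a_2}R,$$
and let $X$ be the set of pairs $\bt$ with $\overline\theta\in\theta+J_1$ and $\bt_2\in t_2+J_2$.

Since $J_2\subseteq t_2R$ and $p^{d-e}J_2\subseteq t_1R$, we have $X\subseteq t_1R\times t_2R$. By \eqref{Incr}, $X$ therefore contains the class of $t$. Conversely, every $\bt\in X$ with $v(\bt_1)=v_1$ lies in that class. Indeed, one move turns $t_2$ into $\bt_2$ and preserves $\theta$. The new first coordinate is congruent to $\bt_1$ modulo $J_1\subseteq pt_1R$, so it has valuation $v_1$, and then (M2) turns $\theta$ into $\overline\theta$.

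Hence $t$ is reduced if and only if $(u_2,u_1)$ is least among the elements of $X$ with valuations $(v_1,v_2)$. These elements correspond to the integers $\overline u_1,\overline u_2$ prime to $p$ with $1\le\overline u_i\le p^{o_i'}$ such that, for some $j\in\Z$,
$$\overline u_2=u_2+jp^{a_2},\qquad\overline u_1\equiv u_1+jp^{\ell}\bmod p^{a_1},\qquad\text{where }\ell=d-\max(e,f).$$
Minimality among the solutions with $j=0$ is (6f). The other requirement is that there be no solution with $j<0$, which is automatic if $u_2\le p^{a_2}$. So let $u_2>p^{a_2}$. If $\ell>0$ or $a_1=0$, the least positive residues of $u_2$ modulo $p^{a_2}$ and of the corresponding $u_1+jp^\ell$ modulo $p^{a_1}$ give such a solution. Otherwise $f=d$, $a_1>0$ and $a_2=e>0$. A value $j<0$ then gives a solution exactly when $u_2+jp^{a_2}\ge1$ and $p\nmid u_1+j$. Trying $j=-1$ and $j=-2$, we see that there is none exactly when $u_1\equiv1\bmod p$ and $u_2\le2p^{a_2}$. This is (6g).
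\end{proof}

\section{Description of the reduced pairs when $\sigma_1=-1$}\label{SecMinus}

Here $p=2$ and $m\ge2$, and we assume that admissible pairs exist, so $o_i<n_i$. Put $\zeta=2^{m-1}$. By Lemma~\ref{Solve}, each $t_i$ has two possible values, and they differ by $\zeta$. Encode $t$ by $\eps=(\eps_1,\eps_2)\in\{0,1\}^2$, added modulo $2$, as follows. Put $\eps_1=o_1'$, so that $t_1=\eps_1\zeta$. If $\sigma_2=-1$ or $m\le n_2$, put $\eps_2=o_2'$. Otherwise put $\eps_2=1$ exactly when $u_2\le2^{m-n_2}$. Then $t$ is reduced if and only if $\eps$ is lexicographically greatest in its class.

Three properties of the type govern the moves:
\begin{itemize}
\item[(P)] $n_1=o_1+1$;
\item[(Q)] $o_1>0$ and $n_2=o_2+1$;
\item[(W)] $d>0$, and either $o_2>0$ or $o_1\le d$.
\end{itemize}
Let $\pi=1$ if (P) holds and $\pi=0$ otherwise. We shall use that
\begin{equation}\label{PQW}
\text{if $d>0$, then (Q) implies (W), and (P) implies $o_2=0<o_1$ and (W) $\Leftrightarrow n_2=1\Leftrightarrow$ (Q).}
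\end{equation}
Indeed, (Q) with $o_2=0$ gives $d=n_1-1\ge o_1$. Property (P) gives $o_1-o_2\ge d$, which leaves only (5c), and then $o_1\le d$ means $n_2=1$.

\begin{lemma}\label{Bits}
\begin{enumerate}
\item[(a)] The move \textup{(M2)} adds $x2^{-d}(0,\eps_1+\pi)$ to $\eps$. It exists with $x2^{-d}$ odd if and only if \textup{(W)} holds.
\item[(b)] If $\sigma_2=-1$, then \textup{(M1)} fixes $\eps$.
\item[(c)] If $\sigma_2=1$, then \textup{(M1)} adds $y\pi$ to $\eps_1$. It changes $\eps_2$ if and only if \textup{(Q)} holds and $v(x-1)=o_1-o_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
All valuations below come from Lemma~\ref{Arith}.

(a) As $y$ is odd, the condition $r_1^xr_2^{y-1}=1$ forces $x$ to be even. Then
$$v(\beta_2)=(m-o_1+v(x)-1)+(n_2-1)=m-1+(n_1-1-o_1)+v(x2^{-d}).$$
So $\beta_2=x2^{-d}\pi\zeta$ in $R$, which gives the first assertion. For $x2^{-d}$ to be odd we need $d>0$, so assume this. If $o_2=0$, the condition on the even number $x$ is $2^{o_1}\mid x$, so $x2^{-d}$ can be odd exactly when $o_1\le d$. If $o_2>0$, take $x=2^d$, with $y=1$ when $o_1=0$ and $y=1-2^{d-o_1+o_2}$ otherwise.

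(b) Now $x$ is odd, $y$ is even and $2t_2=0$. Moreover $v(\beta_1)\ge(m-o_2)+(n_1-1)\ge m$.

(c) Here $x$ is odd and $n_1>n_2>o_2$. Let $s=r_1^xr_2^y$, and represent $t_2$ by an integer. By \eqref{Ident}, the following holds in $\Z$:
$$(r_1-1)\beta_1=\Ese{r_2}{y}\Ese{s}{N_1}-\Ese{r_2}{yN_1}.$$
We reduce this modulo $2^{m+1}$. Since $v(r_2-1)+n_1-1\ge m+1$, since $N_2\equiv t_2(r_1-1)\bmod 2^m$ and since $d>0$,
$$\Ese{r_2}{yN_1}\equiv yN_1\equiv y2^dt_2(r_1-1)\bmod2^{m+1}.$$
Next, $s\equiv r_1\bmod2^m$ and $n_1\ge2$. So $v(\Ese{s}{N_1})=v(s+1)+n_1-1$ equals $m$ if (P) holds and exceeds $m$ otherwise. Therefore $(r_1-1)(y2^dt_2+\beta_1)\equiv y\pi2^m\bmod2^{m+1}$. As $v(r_1-1)=1$, we get $y2^dt_2+\beta_1=y\pi\zeta$ in $R$, which is the assertion on $\eps_1$.

The second coordinate changes if and only if $t_2(\Ese{r_1}{x}-1)\ne0$. The number $\Ese{r_1}{x}-1=r_1\Ese{r_1}{x-1}$ is even, so this product equals $N_2r_1\Ese{r_1}{x-1}/(r_1-1)$, whose valuation is
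$$m-1+(n_2-1-o_2)+\bigl(v(x-1)-(o_1-o_2)\bigr).$$
If $o_1=0$, this is at least $m$. If $o_1>0$, then $r_1^{x-1}r_2^y=1$ gives $v(x-1)\ge o_1-o_2$, so the valuation is less than $m$ exactly when both brackets vanish.
\end{proof}

\begin{proposition}\label{Minus}
If $\sigma_1=-1$, an admissible pair is reduced if and only if it satisfies \textup{(7)}.
\end{proposition}

\begin{proof}
By Lemma~\ref{Solve} and \eqref{Tes}, we need only account for (7c)(i)--(v), the last clause of (7b)(i) and the last two clauses of (7b)(ii).

Let $\sigma_2=-1$. If $d=0$, only (M3) can change $\eps$, and it is available exactly when $o_1=o_2$. This gives (7c)(ii), and by (5) the other items do not apply. If $d>0$, only (M2) can change $\eps$, so $t$ fails to be reduced exactly when (W) holds, $\eps_2=0$ and $\eps_1\ne\pi$. We sort the possibilities using \eqref{PQW}.
\begin{itemize}
\item (W) and (P) hold together exactly under the hypothesis of (7c)(iii). Then $t$ is reduced if and only if $\eps\ne(0,0)$.
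\item (W) holds without (P) exactly under the hypothesis of (7c)(i), of (7c)(v), or of (7c)(iv) with $o_1\le d$. Then $t$ is reduced if and only if $\eps_1\le\eps_2$.
\item If (W) fails, every admissible pair is reduced. Only (7c)(iv) applies, with $d<o_1$, and it holds trivially.
\end{itemize}

Let $\sigma_2=1$, so $d>0$. If (P) holds, then $o_2=0$, and (M1) with $x=y=1$ changes $\eps_1$ alone. If (P) fails, $\eps_1$ is constant on classes. So $\eps_1$ is greatest in the class if and only if
\begin{equation}\label{First}
\eps_1=1\quad\text{or}\quad\text{(P) fails}.
\end{equation}
Assume \eqref{First}. If (Q) holds, then (M1) with $x=1+2^{o_1-o_2}$ changes $\eps_2$ alone: take $y=0$ if $o_2=0$, and $y=-1$ if $o_2>0$, in which case $\pi=0$. If (Q) fails, only (M2) can change $\eps_2$, and there are two possibilities. When (W) fails, $\eps_2$ is constant on the class. When (W) holds, (P) fails by \eqref{PQW}, and $\eps_2$ can be changed exactly when $\eps_1=1$. Since (Q) implies (W), we conclude that $t$ is reduced if and only if
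\begin{equation}\label{Second}
\eps_1=0\text{ and (Q) fails},\qquad\text{or}\qquad\eps_1=1\text{ and (W) fails},\qquad\text{or}\qquad\eps_2=1 .
\end{equation}
For $m>n_2$, \eqref{First} and \eqref{Second} are the last two clauses of (7b)(ii). For $m\le n_2$, both (P) and (Q) fail by (3), and \eqref{Second} is the last clause of (7b)(i).
\end{proof}

\section{Proof of the theorem}\label{SecProof}

Let $G\in\C$. By Lemmas~\ref{Action} and \ref{Exist}, $\inv(G)$ consists of a type and the numbers $o_i',u_i$ of a reduced admissible pair $t$, and $G\cong\G(t)=\G_{\inv(G)}$. Lemma~\ref{Solve} and Propositions~\ref{Plus} and \ref{Minus} show that $\inv(G)$ satisfies (1)--(7).

Conversely, let $I$ satisfy (1)--(7). Its first eight entries form a type. Moreover $1\le u_i\le p^{o_i'}$. This is explicit in (7). Under (6) it holds because $a_i\le o_i'$, and because $a_2\le o_1-o_2<d\le o_2'$ in case (6g)(ii). So the last four entries of $I$ describe a pair $t$ as in \eqref{Tes}. This pair is admissible by Lemma~\ref{Solve}, and it is reduced by Proposition~\ref{Plus} or \ref{Minus}. By Lemma~\ref{Exist}, $\G_I=\G(t)$ lies in $\C$ and $\inv(\G_I)=I$. \qed

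\section{Appendix: The sums $\mathcal S$ and $\mathcal T$}

The definitions give the polynomial identities
\begin{equation}\label{Ident}
\begin{gathered}
(r-1)\Ese{r}{n}=r^n-1,\qquad\Ese{r}{nk}=\Ese{r}{n}\Ese{r^n}{k},\\
(r-1)\Te{r,s}{n}=\Ese{rs}{n}-\Ese{s}{n}.
\end{gathered}
\end{equation}
Divisibility is understood in the localization $\Z_{(p)}$. Versions of the following facts, with different proofs, appear in the appendix of \cite{BGR}. The permutation property is \cite[Lemma~2.2]{GRS} for odd $p$.

\begin{lemma}\label{Arith}
Let $r\equiv s\equiv1\bmod p$ be integers and let $n\ge0$.
\begin{enumerate}
\item[(a)] $\Te{r,s}{n}$ is a multiple of $\binom n2$. If $p=2$, the two numbers have the same valuation.
\item[(b)] $\Ese{r}{n}-n$ is a multiple of $(r-1)\binom n2$. If $p$ is odd or $r\equiv1\bmod4$, then $v(\Ese{r}{n})=v(n)$, and $\Ese{r}{-}$ induces on every $\Z/p^k\Z$ a permutation fixing $0$ and $1$.
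\item[(c)] If $p=2$ and $r\equiv-1\bmod4$, then $\Ese{r}{n}$ is odd for odd $n$, and it has valuation $v(r+1)+v(n)-1$ for even $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Substitute $\Ese{X}{n}=\sum_{k\ge1}\binom nk(X-1)^{k-1}$ in the last identity of \eqref{Ident}, and cancel the polynomial $r-1$. This gives
$$\Te{r,s}{n}=s\sum_{k=2}^n\binom nk\sum_{i+j=k-2}(rs-1)^i(s-1)^j .$$
The term with $k=2$ is $s\binom n2$. For $k\ge3$ the inner sum is divisible by $p^{k-2}$, and hence by $k(k-1)$ in $\Z_{(p)}$. Since $k(k-1)\binom nk=2\binom n2\binom{n-2}{k-2}$, all the other terms are multiples of $2\binom n2$.

(b) We have $\Ese{r}{n}-n=(r-1)\Te{r,1}{n}$, so the first assertion follows from (a). Under the extra hypothesis this difference is a multiple of $pn$, so $v(\Ese{r}{n})=v(n)$. For $n'\ge n$, the difference $\Ese{r}{n'}-\Ese{r}{n}=r^n\Ese{r}{n'-n}$ then has valuation $v(n'-n)$, which gives the permutation.

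(c) We have $\Ese{r}{n}\equiv n\bmod2$. For even $n$, apply (b) to the last factor of $\Ese{r}{n}=(r+1)\Ese{r^2}{n/2}$.
\end{proof}

\begin{thebibliography}{GMR22}

\bibitem[AMM12]{AMM}
A.~Ahmad, A.~Magidin and R.~F. Morse, \emph{Two generator $p$-groups of nilpotency class $2$ and their conjugacy classes}, Publ. Math. Debrecen \textbf{81} (2012), 145--166.

\bibitem[BGR21]{BGR}
O.~Broche, D.~Garc\'{\i}a-Lucas and \'A.~del R\'{\i}o, \emph{A classification of the finite two-generated cyclic-by-abelian groups of prime-power order}, arXiv:2106.06449.

\bibitem[GMR22]{GMR}
D.~Garc\'{\i}a-Lucas, L.~Margolis and \'A.~del R\'{\i}o, \emph{Non-isomorphic $2$-groups with isomorphic modular group algebras}, J. Reine Angew. Math. \textbf{783} (2022), 269--274.

\bibitem[GRS22]{GRS}
D.~Garc\'{\i}a-Lucas, \'A.~del R\'{\i}o and M.~Stanojkovski, \emph{On group invariants determined by modular group algebras: even versus odd characteristic}, arXiv:2209.06143.

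\bibitem[Hal59]{Hall}
M.~Hall, Jr., \emph{The theory of groups}, Macmillan, New York, 1959.

\bibitem[Mie75]{Miech}
R.~J. Miech, \emph{On $p$-groups with a cyclic commutator subgroup}, J. Austral. Math. Soc. Ser. A \textbf{20} (1975), 178--198.

\bibitem[Son13]{Song}
Q.~Song, \emph{Finite two-generator $p$-groups with cyclic derived group}, Comm. Algebra \textbf{41} (2013), 1499--1513.

\end{thebibliography}

\end{document}
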